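# Impurity bound states in lattice and Dirac systems from a finite number of beams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The aim of this paper is to turn the semiclassical beam picture of an impurity bound state into a controlled method. We reduce the impurity problem of a tight binding Hamiltonian exactly to a family of one dimensional wave matching problems, with no valley expansion and no cutoff. We then prove that $N$ of these, chosen once, give the exact number of bound states for every potential on a given cluster of sites, and every binding energy with relative error $Ce^{-cN}$. The bound holds however shallow the state is, and in any dimension. It requires only a regularity condition on the band edges, which admits anisotropic, degenerate, multiple and ring shaped minima. On the square lattice no choice of these beams converges faster than exponentially. For the Kane-Mele model we give explicit beams whose accuracy is also independent of the Dirac mass.

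## I. Introduction

An impurity destroys the translation symmetry that makes a crystal solvable, but it also exposes properties of the host that are otherwise hard to see. Impurity states serve as probes of unconventional pairing [1], of band inversion [2,3], and of the winding of Dirac valleys [4].

All of these applications start from a single defect. In 1d its bound state is found by matching evanescent waves. Kim, Pereg-Barnea and Refael [5] carried this picture to 2d, and showed that an isotropic continuum band reduces exactly to one such problem. For an anisotropic band they obtained an integral over directions, and observed in an example that two beams approximate it well, without an error estimate. For a lattice they replaced each valley by a continuum model with an adjustable Pauli-Villars cutoff. Recent treatments of Dirac valleys still fit a cutoff to lattice numerics [4].

In this work we remove the valley approximation and determine how many beams are needed. Let $\Delta(E)$ be the distance from $E$ to the bands, that is, the binding energy. We construct a model of $N$ beams whose bound states in a given gap are in one to one correspondence with the exact ones, and obey

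$$
|E_j^{(N)}-E_j|\le Ce^{-cN}\,\Delta(E_j). \tag{1}
$$

The same beams and constants serve for every potential on a given cluster. A relative accuracy $\epsilon$ therefore costs $O(\log 1/\epsilon)$ beams, each carrying a bounded number of plane waves, independently of $\Delta$. This matters most in 2d, where weak impurities have exponentially small binding energies [6].

The established reductions become more expensive as $\Delta\to0$. The recursion method [7,8] gives an inhomogeneous chain, which, like a finite sample, must be longer than the bound state. Adaptive integration over the Brillouin zone has a cost that grows as the $d$th power of the logarithm of the inverse energy resolution [9,10]. Optimized pole expansions use $O(\log\frac1\Delta\,\log\frac1\epsilon)$ poles [11], and recent bath decompositions have a similar logarithmic growth at a 2d band edge [12]. Indeed, no finite matrix can satisfy Eq. (1) at a parabolic 2d edge. Its Green function is bounded or has a pole there, whereas the true one diverges logarithmically. The form of this singularity is well known [13], and has been built into accurate fitting formulas for particular lattices [14,15]. Our result concerns general multiband hosts, and the approximation is itself a Hermitian impurity model.

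The radial beams are the idea of Ref. [5]. We combine them with a decomposition of rectangles into rays, as in Duffy's treatment of singular integrals [16], and with classical results on positive quadrature [17,18]. The main step is a convergent expansion of each beam at the band edge which is uniform over all beams.

The paper is organized as follows. Sec. II gives the exact reduction. In Sec. III we prove Eq. (1) in 2d and show that its exponential form cannot be improved. Sec. IV treats Dirac valleys of arbitrarily small mass. Sec. V extends the result to higher dimensions and to Mexican hat bands.

## II. Wave matching for a lattice band

### A. Review of the impurity problem

Let $H(\mathbf k)$ be a Bloch Hamiltonian with finitely many orbitals per cell and hopping of finite range, with $\mathbf k\in[-\pi,\pi]^2$. The impurity is a Hermitian matrix $V$ acting on a fixed cluster of $r$ orbitals. Their Fourier transforms form the columns of a matrix $F(\mathbf k)$, and the Green function on the cluster is

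$$
G(E)=\int\frac{d^2k}{(2\pi)^2}\,F^\dagger\,[E-H(\mathbf k)]^{-1}F. \tag{2}
$$

Write $V=UvU^\dagger$, with $U$ an isometry and $v$ invertible. The bound states at energy $E$ correspond to the null vectors of

$$
v^{-1}-U^\dagger G(E)U. \tag{3}
$$

For a single orbital of strength $\alpha$ this is the condition $1/\alpha=G(E)$.

We fix a gap, which may be the half line below or above the spectrum, and assume that its edges are *regular*. By this we mean that each edge is attained at finitely many momenta $\mathbf K$, the valleys, and that every band $\omega_n$ which touches the edge at $\mathbf K$ obeys

$$
c|\mathbf q|^p\le|\omega_n(\mathbf K+\mathbf q)-E_{\rm edge}|\le C|\mathbf q|^p \tag{4}
$$

for small $\mathbf q$. The positive integer $p$ may depend on the valley and the edge. Any band with finite effective masses has $p=2$, and several bands may be degenerate at $\mathbf K$.

The positive constants $c,C$ may change from line to line. They depend on the host, the gap and the cluster, but never on $E$, $V$, $N$ or the beam.

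### B. Effective one dimensional problem

Cut the zone into rectangular cells with sides at most $\pi$, so that no valley lies on a cut and no cell contains two valleys. Let $\mathbf K$ be the valley of a cell, or its center if it has none.

In the coordinates $x_i=\tan[(k_i-K_i)/2]$ the cell is a bounded rectangle around the origin. Its points are $\mathbf x=u\mathbf n$, with $0\le u\le1$ and $\mathbf n$ on the boundary. We call the path

$$
k_i(u)=K_i+2\arctan(un_i),\qquad 0\le u\le 1, \tag{5}
$$

the beam $b=(\mathbf K,\mathbf n)$, and write $h_b(u)=H(\mathbf k(u))$. Changing variables in Eq. (2) gives

$$
G(E)=\int d\mu(b)\,g_b(E),\qquad
g_b(E)=\int_0^1du\,J_b\,F^\dagger[E-h_b(u)]^{-1}F, \tag{6}
$$

where the first integral includes the sum over cells, and

$$
d\mu=\frac{|\mathbf n\times d\mathbf n|}{\pi^2},\qquad
J_b(u)=\frac{u}{(1+u^2n_1^2)(1+u^2n_2^2)}. \tag{7}
$$

Since $e^{ik_i}=e^{iK_i}(1+iun_i)/(1-iun_i)$, the integrand of $g_b$ is a rational function $\mathcal P(u)/\mathcal Q(u)$. Here $\mathcal Q$ is a scalar polynomial whose degree is bounded independently of $b$ and $E$. For complex $u$, the symbol $F^\dagger$ denotes the continuation from the real axis.

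Every real $u$ gives a real momentum. For $E$ in the gap, $\mathcal P/\mathcal Q$ therefore has no real poles and vanishes at infinity. Its Fourier transform $\gamma_b(y)=\int\frac{du}{2\pi}e^{iuy}\mathcal P/\mathcal Q$ is the decaying solution of the 1d point source problem

$$
\mathcal Q(-i\partial_y)\,\gamma_b(y)=\mathcal P(-i\partial_y)\,\delta(y). \tag{8}
$$

On either side of the origin $\gamma_b$ is a finite sum of evanescent waves $e^{iu_jy}$, multiplied by powers of $y$ if roots coincide. The amplitudes follow from matching at $y=0$.

The wave numbers $u_j$ are the roots of $\det[E-h_b(u)]$ together with $\pm i/n_i$. The latter take the place of the Pauli-Villars poles of Ref. [5], but they come from an exact change of variables. Inverting the Fourier transform yields

$$
g_b(E)=\int_{-\infty}^\infty dy\,\frac{1-e^{-iy}}{iy}\,\gamma_b(y)=\sum_jZ_j\log\Big(1-\frac1{u_j}\Big). \tag{9}
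$$

The last form holds for simple poles with residues $Z_j$. The term $1/(iy)$ is the Kramers-Kronig kernel of Ref. [5], and the second term ends the beam at the cell boundary.

### C. Example: Square lattice

Take $H=2-\cos k_1-\cos k_2$ with a single site impurity. The gap $E<0$ has one valley, $\mathbf K=0$. For a beam in its cell let $\theta$ be the polar angle of $\mathbf n$, and put $\xi=\sin^22\theta$ and $\varrho=u^2|\mathbf n|^2$. Then $h_b=(2\varrho+\xi\varrho^2)/(1+\varrho+\xi\varrho^2/4)$, and

$$
g_b(E)=\frac1{2|\mathbf n|^2}\int_0^{|\mathbf n|^2}\frac{d\varrho}{E+(E-2)\varrho+(E-4)\xi\varrho^2/4}. \tag{10}
$$

Each beam already diverges as $\log\Delta$, which it owes to the factor $u$ in $J_b$. For small $\omega>0$ one root of the denominator at $E=\omega$ lies in the range of integration. The density of states of the beam is then

$$
\rho_b(\omega)=\frac{1}{2|\mathbf n|^2}\,\frac{1}{\sqrt{(2-\omega)^2+\xi\,\omega(4-\omega)}}. \tag{11}
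$$

## III. Wavefunction matching with a finite number of beams

We now keep $N$ beams, with weights $w_b>0$ that do not depend on energy:

$$
G_N(E)=\sum_bw_b\,g_b(E). \tag{12}
$$

This is the Green function of a Hermitian model. Its Hamiltonian is the direct sum of the $h_b(u)$, acting on functions of $u$ with the measures $w_bJ_b\,du$, and its impurity orbitals are $F(\mathbf k(u))$. Its clean spectrum lies inside that of $H$.

### A. A single beam near the band edge

Consider the upper edge $E_c$ of the gap, so that $E=E_c-\Delta$. The lower edge follows from $H\to-H$. Take a beam that starts at a valley of this edge, and drop the label $b$.

Let $\Pi(u)$ be the spectral projector of $h(u)$ onto the bands that touch $E_c$ at $u=0$. The other eigenvalues are a fixed distance away. Hence $\Pi$ is a contour integral of the resolvent, and is analytic and bounded in a disc whose radius does not depend on the beam [19]. Define

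$$
M(u)=u^{-p}[h(u)-E_c]\,\Pi(u)+1-\Pi(u).
$$

By Eq. (4), $c\le M(u)\le C$ for small $u>0$. The singularity at $u=0$ is therefore removable, $M(0)\ge c$, and the maximum principle bounds $M$ in the disc. We can thus choose $0<a<1$ and $c_0>0$, common to all these beams, with

$$
\tfrac12\big[M(u)+M(u)^\dagger\big]\ge c_0\qquad\text{for complex }|u|\le2a. \tag{13}
$$

We take $a$ small enough that $X=JF^\dagger$ and $Y=\Pi F$ are also analytic and bounded there.

Three contributions to Eq. (6) stay a fixed distance from $E_c$ in energy: the complementary bands $1-\Pi$, the part $u\ge a$ of the beam, and the beams of cells without a valley of this edge. They are analytic and uniformly bounded near $\Delta=0$. With $\Delta=\lambda^p$, what remains of $-g$ is

$$
\int_0^adu\,X(u)\,[\lambda^p+u^pM(u)]^{-1}\,Y(u). \tag{14}
$$

Define $\Lambda$ by $(2/\Lambda)^p=c_0/2$, and for $\lambda<a/\Lambda$ split the integral at $u=\Lambda\lambda$. The inner part equals

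$$
\lambda^{1-p}\int_0^\Lambda dt\,X(\lambda t)\,[1+t^pM(\lambda t)]^{-1}\,Y(\lambda t).
$$

By Eq. (13) the inverse has norm at most one for complex $|\lambda|\le a/\Lambda$. The integral is therefore analytic and bounded in this disc.

For the outer part, Eq. (13) shows that $X(u)[w^p+M(u)]^{-1}Y(u)$ is analytic and bounded for $|u|\le2a$ and $|w|\le2/\Lambda$. It equals a series $\sum c_{ij}u^iw^j$ with

$$
\|c_{ij}\|\le C(2a)^{-i}(\Lambda/2)^j. \tag{15}
$$

The outer integrand is $u^{-p}$ times this series at $w=\lambda/u$, and may be integrated term by term. With $e=i-j-p+1$,

$$
\lambda^j\int_{\Lambda\lambda}^a u^{e-1}du=\lambda^{1-p}\times
\begin{cases}
(a^e\lambda^{j+p-1}-\Lambda^e\lambda^i)/e,& e\ne0,\\[2pt]
\lambda^i\log(a/\Lambda\lambda),& e=0.
\end{cases} \tag{16}
$$

After multiplication by $c_{ij}$, each monomial to the right of the brace is at most $C2^{-i-j}$ for complex $|\lambda|\le a/\Lambda$. Hence Eq. (14) equals $\lambda^{1-p}[A(\lambda)+B(\lambda)\log\lambda]$, with $A$ and $B$ analytic and uniformly bounded in that disc.

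Let $\ell$ be a common multiple of the exponents $p$. For a small enough $\Delta_0$ and $0<\Delta\le\Delta_0$, every beam then has the expansion

$$
g_b(E)=\frac1\Delta\sum_{j\ge0}\big(A_{bj}+B_{bj}\log s\big)s^j,\qquad s=\Big(\frac\Delta{\Delta_0}\Big)^{1/\ell}, \tag{17}
$$

where Cauchy's estimate gives

$$
\|A_{bj}\|+\|B_{bj}\|\le C\,2^{-j}. \tag{18}
$$

The rest of the gap is covered by finitely many patches $|s|\le1$, in which $g_b=\sum_jA_{bj}s^j$ with the same bound. Around an energy $E_0$ we use $s=4(E-E_0)/\Delta(E_0)$. If the gap is a half line we add one patch, in which $Eg_b$ is expanded in $s=4\|H\|/E$.

The coefficients are analytic in $\mathbf n$, and obey Eq. (18), in a fixed complex neighborhood of each closed side of each cell. Indeed, $(h-E_c)\Pi$ remains divisible by $u^p$ there, by the identity theorem. All other steps used only Eq. (13) and bounds on inverse matrices over compact sets, and these survive a small change of $\mathbf n$.

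### B. Choice of the beams

Let $\hat A_j=\sum_bw_bA_{bj}-\int d\mu\,A_{bj}$, and define $\hat B_j$ likewise. We ask two things of the beams.

1. At each edge, $\hat A_j=\hat B_j=0$ for $j\le2\ell$. The matrix $\int_0^1J_bF^\dagger F\,du$ is also integrated exactly, so that the impurity orbitals stay orthonormal.
2. In every patch, including those at the edges, $\sum_j(\|\hat A_j\|+\|\hat B_j\|)\le\eta$.

These conditions imply, throughout the gap,

$$
\|G_N(E)-G(E)\|\le C\eta\,\frac{\Delta(E)}{\Omega(E)^2},\qquad\Omega(E)=\|E-H\|. \tag{19}
$$

At an edge the error is at most $\eta\Delta^{-1}s^{2\ell+1}(1+|\log s|)\le C\eta\Delta$. In an interior patch it is at most $\eta$, and $\Delta/\Omega^2$ is bounded below. At infinity it is at most $\eta/|E|$, and $\Delta/\Omega^2\ge c/|E|$. The error thus vanishes at the edge even where $G$ diverges.

To meet the conditions, place the same number of Gauss-Legendre nodes on every side of every cell, $N$ in total. Let $w_b^0>0$ be the corresponding weights for $\mu$. For a function analytic in a fixed complex neighborhood of the interval, the error of this rule is exponentially small in the number of nodes, and proportional to the maximum of the function there [17]. By Eq. (18), the error in the $j$th coefficient is at most $Ce^{-cN}2^{-j}$.

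Condition 1 involves a fixed, finite set of real analytic functions of $b$, namely the real and imaginary parts of the matrix elements. Let $\psi_\sigma$ be an orthonormal basis of their span in $L^2(\mu)$. We set

$$
w_b=w_b^0\Big[1+\sum_\sigma z_\sigma\psi_\sigma(b)\Big],
$$

with $z_\sigma$ determined by

$$
\sum_{\tau}\Big(\sum_bw_b^0\psi_\sigma\psi_\tau\Big)z_\tau=\int d\mu\,\psi_\sigma-\sum_bw_b^0\psi_\sigma. \tag{20}
$$

The matrix on the left is $1+O(e^{-cN})$, and the right side is $O(e^{-cN})$. For large $N$ the system is therefore solvable, with $z_\sigma=O(e^{-cN})$, and the weights remain positive. Condition 1 now holds exactly. The correction changes the $j$th coefficient by at most $Ce^{-cN}2^{-j}$, so condition 2 holds with $\eta=Ce^{-cN}$.

### C. Bound state energies

For $E<E'$ in the gap, the product $(E-H)^{-1}(E'-H)^{-1}$ is positive and at least $1/[\Omega(E)\Omega(E')]$. The resolvent identity gives the matrix inequality

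$$
G(E)-G(E')\ge\frac{E'-E}{\Omega(E)\,\Omega(E')}. \tag{21}
$$

The same argument shows that $G_N$ is strictly decreasing.

Put $E_\pm=E\pm\epsilon\Delta(E)$, with $\epsilon\le1/2$. Since $\Omega(E_\pm)\le2\Omega(E)$, Eq. (21) shows that $G(E_\pm)$ differ from $G(E)$ by at least $\epsilon\Delta/2\Omega^2$. For $\epsilon=Ce^{-cN}$ with a suitable $C$, this exceeds the error in Eq. (19). Hence, for all sufficiently large $N$,

$$
G(E_+)\le G_N(E)\le G(E_-)\qquad\text{for every }E\text{ in the gap}. \tag{22}
$$

Let $\zeta_j(E)$ be the ordered eigenvalues of the matrix in Eq. (3), and $\zeta_j^{(N)}(E)$ those obtained with $G_N$. They are continuous and strictly increasing, and their zeros are the bound states, counted with multiplicity. Eq. (22) and the min-max principle give

$$
\zeta_j(E_-)\le\zeta_j^{(N)}(E)\le\zeta_j(E_+).
$$

Both maps $E\mapsto E_\pm$ are increasing bijections of the gap onto itself. Therefore $\zeta_j^{(N)}$ has a zero if and only if $\zeta_j$ does, and the two zeros satisfy

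$$
|E_j^{(N)}-E_j|\le\epsilon\,\Delta(E_j^{(N)})\le2\epsilon\,\Delta(E_j).
$$

This proves our main result. *For a gap with regular edges and all sufficiently large $N$, the $N$ beam model has exactly as many bound states as the lattice for every $V$ on the cluster, and their energies obey Eq. (1).* The statement includes vacancies, $v^{-1}=0$, and potentials arbitrarily close to a binding threshold.

### D. Example: Number of beams required by the square lattice

Could a better choice of directions converge faster than exponentially? Return to Sec. II C, keep the cells fixed, and allow any $N$ of their beams with any positive weights. If all binding energies have small relative error $\epsilon$, then $|G_N-G|\le C\epsilon$ on $-2\le E\le-1$. We show that this alone forces $N\ge c\log(1/\epsilon)-C$.

Choose $\omega_0\le1/4$ below all values of $H$ outside the interior of the valley cell. Let $\nu$ and $\nu_N$ be the distributions of $\xi$ among the valley beams, with weights $d\mu/2|\mathbf n|^2=d\theta/2\pi^2$ and $w_b/2|\mathbf n|^2$. Thus $\nu$ is the arcsine law on $[0,1]$ with mass $1/\pi$, and $\nu_N$ has at most $N$ atoms. By Eq. (11), the two densities of states differ on $(0,\omega_0)$ by

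$$
\sigma(\omega)=\frac1{2-\omega}\int\frac{d(\nu_N-\nu)(\xi)}{\sqrt{1+\xi z}},\qquad z=\frac{\omega(4-\omega)}{(2-\omega)^2}. \tag{23}
$$

The total spectral weight of the beam model is at most $6|G_N(-2)|\le C$. Its density on $(0,\omega_0)$ is at least half the mass of $\nu_N$, so that mass is bounded too. Consequently $\sigma$ is analytic for $|\omega|\le\omega_0$, with a bound independent of the chosen beams.

In the spectral representation of $G_N-G$, replace the segment $[0,\omega_0]$ by the lower semicircle on it. This continues $G_N-G$ from the upper half plane across $[\omega_0/3,2\omega_0/3]$, again with a uniform bound.

We now use the two-constants theorem [20]. It states that a function which is analytic and bounded by $C$ in a domain, and is $O(\epsilon)$ on a segment inside it, is $O(\epsilon^\beta)$ on any compact subset. The exponent $\beta>0$ depends only on these sets.

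Applied to $G_N-G$, whose imaginary part is $-\pi\sigma$, the theorem bounds $\sigma$ by a power of $\epsilon$ on $[\omega_0/3,2\omega_0/3]$. Applied next to $\sigma$, it gives $|\sigma|\le C\epsilon^\beta$ on a fixed disc $|z|\le z_0<1$. The Taylor coefficients of $(1+z)^{-1/2}$ have modulus at least $1/(2j+1)$, so Cauchy's estimate yields

$$
\Big|\int\xi^j\,d(\nu_N-\nu)\Big|\le C(2j+1)\,z_0^{-j}\,\epsilon^\beta. \tag{24}
$$

Let $P$ be a monic polynomial of degree $N$, with all roots in $[0,1]$, that vanishes on the atoms of $\nu_N$. Then $\int P^2d\nu_N=0$. On the other hand $\int P^2d\nu\ge16^{-N}/\pi$, because the Chebyshev polynomial minimizes this integral. The moduli of the coefficients of $P^2$ sum to at most $4^N$. Eq. (24) therefore gives

$$
16^{-N}\le C(4N+1)\,4^N z_0^{-2N}\epsilon^\beta, \tag{25}
$$

which is the claimed bound. The number of beams is thus of order $\log(1/\epsilon)$, both from above and from below.

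## IV. A band with multiple Dirac minima

The constants of Sec. III depend on the host, and may deteriorate when the gap closes. This is the regime of interest near a topological transition. We now show, for the lattice model studied in Ref. [5], that one set of beams works down to zero mass. No correction of the weights is needed.

### A. Kane-Mele model

For one spin and unit hopping, the Hamiltonian [21] is

$$
H=\begin{pmatrix}m\chi&f\\f^*&-m\chi\end{pmatrix},\qquad f=1+e^{ik_1}+e^{ik_2}, \tag{26}
$$

with $m=3\sqrt3\lambda_{SO}$ and

$$
\chi=\frac2{3\sqrt3}\,[\sin k_1-\sin k_2-\sin(k_1-k_2)].
$$

The bands are $\pm\sqrt{m^2+D}$, where $D=|f|^2-m^2(1-\chi^2)$. We take $0<m\le m_0$ for a fixed $m_0<1$. In this section the constants depend only on $m_0$.

We first locate the valleys. Up to inversion, every momentum can be written as $k_1=2\phi_1$, $k_2=-2\phi_2$, where $\phi_1,\phi_2,\phi_3$ are the angles of a possibly degenerate triangle. Then

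$$
|f|^2=1-8\prod_i\cos\phi_i,\qquad\chi^2=\frac{64}{27}\prod_i\sin^2\phi_i.
$$

If the triangle is not acute, $|f|^2\ge1\ge1-\chi^2$. If it is acute, the three positive numbers $\cos\phi_1/(\sin\phi_2\sin\phi_3)=1-\cot\phi_2\cot\phi_3$ and its cyclic permutations sum to 2. Their product is at most $8/27$, which again gives $|f|^2\ge1-\chi^2$. Hence

$$
D\ge(1-m_0^2)\,|f|^2. \tag{27}
$$

The gap is $|E|<m$, and its valleys are $\pm\mathbf K$ with $\mathbf K=(2\pi/3,-2\pi/3)$. Near them

$$
D=\big(1-\tfrac23m^2\big)(q_1^2-q_1q_2+q_2^2)+O(q^3). \tag{28}
$$

As cells we use the four quadrants of $[-\pi,\pi]^2$. We label the beams by the geometric angle $\theta$ on the honeycomb lattice,

$$
\mathbf n=R(\theta)\Big(\cos\theta+\frac{\sin\theta}{\sqrt3},\ \frac{2\sin\theta}{\sqrt3}\Big),\qquad d\mu=\frac{2R^2}{\sqrt3\,\pi^2}\,d\theta. \tag{29}
$$

The function $R(\theta)$ is fixed by the cell boundary and is analytic on each closed side. Note that $n_1^2-n_1n_2+n_2^2=R^2$. On each of the sixteen sides we take $N/16$ Gauss-Legendre nodes in $\theta$. These beams and their weights do not depend on $m$.

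Put the impurity on an $A$ site. The integrand of Eq. (2) is $-(E+m\chi)/(\kappa^2+D)$, with $\kappa^2=m^2-E^2$. Since $\chi$ is odd and the beams come in inversion pairs, the term $m\chi$ cancels in both $G$ and $G_N$. The exact condition for a bound state is

$$
-\frac1\alpha=E\,I(\kappa),\qquad I(\kappa)=\int\frac{d^2k}{(2\pi)^2}\frac1{\kappa^2+D}, \tag{30}
$$

and the beam model replaces $I$ by its Gauss sum $I_N$.

In a valley cell write $D=u^2\mathcal D(u,\theta)$. By Eqs. (27) and (28), $\mathcal D$ is analytic, affine in $m^2$, and at least $c$ for real $\theta$. Moreover $\mathcal D(0,\theta)=\beta_mR^2$, with $\beta_m=4(1-\frac23m^2)$. Thus ${\rm Re}\,\mathcal D\ge c$ in a complex neighborhood of each side that does not depend on $m$. In this neighborhood $|\kappa^2+u^2\mathcal D|\ge\kappa^2+cu^2$.

Using $J=u+O(u^3)$ and $\mathcal D=\beta_mR^2+O(u)$, we find

$$
\frac{J}{\kappa^2+u^2\mathcal D}-\frac{u}{\kappa^2+u^2\beta_mR^2}=O(1),
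$$

uniformly in $u$, $\theta$, $\kappa$ and $m$. Integrating over $u$, the angular integrand of $I$ becomes

$$
\frac{1}{\sqrt3\,\pi^2\beta_m}\log\frac1{\kappa^2}+\mathcal R(\theta), \tag{31}
$$

where $\mathcal R$ is analytic and uniformly bounded in that neighborhood. The divergent term is constant in $\theta$, so the Gauss rule integrates it exactly. In the two cells without a valley, $D\ge c$ and only a bounded analytic term occurs. It follows that

$$
|I_N(\kappa)-I(\kappa)|\le Ce^{-cN}\qquad\text{for all }0<\kappa\le m\le m_0. \tag{32}
$$

It remains to convert this into an energy. By symmetry take $\alpha<0$. Both $EI$ and $EI_N$ increase from $0$ to $\infty$ on $0<E<m$, so each model has exactly one level in the gap.

We have $I\ge c$. The region $|\mathbf q|\le\kappa$ also gives $\int d^2k\,(\kappa^2+D)^{-2}\ge c/\kappa^2$. Therefore

$$
\frac{d(EI)}{dE}\ge c\Big(1+\frac{E^2}{\kappa^2}\Big)=\frac{c\,m^2}{\kappa^2}\ge\frac{c\,m}{2(m-E)}.
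$$

A shift of $E$ by $\pm\epsilon E(1-E/m)$, with $\epsilon\le1/2$, then changes $EI$ by at least $c\epsilon E/4$. For $\epsilon=Ce^{-cN}$ this exceeds the error $E|I_N-I|$. Thus, for $N$ above a value that depends only on $m_0$, the exact level $E_b$ obeys

$$
|E^{(N)}-E_b|\le Ce^{-cN}\,|E^{(N)}|\Big(1-\frac{|E^{(N)}|}m\Big). \tag{33}
$$

*Eq. (33) holds for every $\alpha\ne0$ and every $0<m\le m_0$, with the same beams and constants.* It controls the relative error both in the binding energy of a weak impurity and in the distance of a strong impurity level from midgap.

## V. Generalization to higher dimensions

In $d$ dimensions the cells are boxes. Eqs. (5) and (6) hold with

$$
d\mu=\frac{|\mathbf n\cdot d\mathbf S|}{\pi^d},\qquad J_b=\frac{u^{d-1}}{\prod_i(1+u^2n_i^2)}, \tag{34}
$$

where $d\mathbf S$ is the surface element of the box. The integrand of each beam is still rational. After splitting off a possible polynomial part, it is again evaluated by wave matching.

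The derivation of Eqs. (17) and (18) did not use the dimension. It used a compact family of beams, analyticity in $u$, and the bounds $cu^p\le|\omega_n-E_{\rm edge}|\le Cu^p$ along each valley beam.

A product of Gauss rules would now need of order $\log^{d-1}(1/\epsilon)$ beams. We can avoid this growth by using Carathéodory's theorem, as in Tchakaloff's construction of positive quadratures [18]. The theorem implies that the average of a continuous map from a compact set to $\mathbb R^q$ is a convex combination of at most $q+1$ of its values.

Fix $L>2\ell$. Apply the theorem to the map that assigns to $b$ all coefficients $A_{bj},B_{bj}$ with $j<L$ in all patches, together with $\int_0^1J_bF^\dagger F\,du$. This map is continuous, and $q\le Cr^2L$. We obtain $N\le Cr^2L$ beams with positive weights, of the same total mass as $\mu$, for which

$$
\hat A_j=\hat B_j=0\qquad(j<L). \tag{35}
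$$

Condition 1 of Sec. III B holds. Eq. (18) bounds the remaining coefficients, and gives condition 2 with $\eta=C2^{-L}$. Sec. III C then applies unchanged. *Eq. (1) therefore holds in every dimension*, with the dimension entering only through the constants. Unlike in 2d, the directions are now determined by the moment conditions (35).

### A. Mexican hat bands

The same selection covers an edge attained on finitely many disjoint, compact, smooth manifolds $\mathcal M$, such as the ring of a Mexican hat. We assume that the number of bands touching the edge is constant on each $\mathcal M$, and that Eq. (4) holds with $|\mathbf q|$ replaced by the distance to $\mathcal M$. We also assume that manifolds belonging to opposite edges either coincide or are disjoint.

In Eq. (5), let $\mathbf K$ run over $\mathcal M$, and let $\mathbf n$ run over the normal vectors of a fixed small length. By the tubular neighborhood theorem these beams fill a neighborhood of $\mathcal M$ once, and the distance to $\mathcal M$ is comparable to $u$. Since

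$$
dk_i=dK_i+\frac{2\,d(un_i)}{1+u^2n_i^2},
$$

the Jacobian is a polynomial in $u$ divided by $\prod_i(1+u^2n_i^2)$. The rest of the zone contains no edge state, and we treat its momenta as beams of zero length. All the requirements listed after Eq. (34) are met, so Eq. (1) follows again.

Some condition on the edge is unavoidable. For $H=(1-\cos k_1)(1-\cos k_2)$ the minimum lies on two crossing lines, and

$$
-G(-\Delta)=\int\frac{dk_1}{2\pi}\frac1{\sqrt{\Delta(\Delta+2-2\cos k_1)}}\simeq\frac{\log(1/\Delta)}{2\pi\sqrt\Delta}.
$$

The dispersion and weight of a beam are rational, so they have zeros of finite order or vanish identically. Each $|g_b|$ is therefore bounded, or grows like $\log(1/\Delta)$, or grows like a pure power of $1/\Delta$. No finite positive sum of such terms is comparable to $\Delta^{-1/2}\log(1/\Delta)$, as Eq. (22) would require.

## VI. Conclusions

The beam picture of an impurity bound state does not rely on a continuum limit. In half angle coordinates the Brillouin zone decomposes exactly into rays, each of which is a 1d matching problem with finitely many plane waves. The lattice itself supplies the regulator.

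Each ray through a valley carries the threshold singularity of the full problem, and its expansion at the edge converges uniformly in direction. For this reason $O(\log1/\epsilon)$ beams give the exact count of bound states and all binding energies to relative accuracy $\epsilon$. This holds for every potential on a cluster and in any dimension. For a site impurity in the Kane-Mele model the accuracy also survives the closing of the gap.

We have not optimized the constants, which in general depend on the host and on the size of the cluster. The lower bound of Sec. III D concerns beams drawn from a fixed set of cells, and does not exclude faster schemes of a different kind. Whether the uniformity in the mass extends to arbitrary multiband Dirac hosts remains open.

## References

[1] A. V. Balatsky, I. Vekhter, and J.-X. Zhu, Rev. Mod. Phys. **78**, 373 (2006).

[2] R.-J. Slager, L. Rademaker, J. Zaanen, and L. Balents, Phys. Rev. B **92**, 085126 (2015).

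[3] R. Queiroz, R. Ilan, Z. Song, B. A. Bernevig, and A. Stern, arXiv:2406.03529.

[4] R. Nabil, P. Simon, and A. Mesaros, arXiv:2609.08447.

[5] K. W. Kim, T. Pereg-Barnea, and G. Refael, arXiv:1308.0590.

[6] B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).

[7] R. Haydock, V. Heine, and M. J. Kelly, J. Phys. C **5**, 2845 (1972).

[8] C. A. Büsser, G. B. Martins, and A. E. Feiguin, Phys. Rev. B **88**, 245113 (2013).

[9] J. Kaye, S. Beck, A. Barnett, L. Van Muñoz, and O. Parcollet, SciPost Phys. **15**, 062 (2023).

[10] E. Lallinec and A. Levitt, arXiv:2603.29457.

[11] B. Beckermann, J. Bisch, and R. Luce, Numer. Algorithms **91**, 109 (2022).

[12] Z. Huang, Z. Ding, K. Wang, J. Kaye, X. Li, and L. Lin, arXiv:2603.25708.

[13] K. Ito and A. Jensen, arXiv:1608.03779.

[14] Y. L. Loh, arXiv:1706.03083.

[15] A. Zhugayevych, J. Phys. A **58**, 025209 (2025).

[16] M. G. Duffy, SIAM J. Numer. Anal. **19**, 1260 (1982).

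[17] L. N. Trefethen, SIAM Rev. **50**, 67 (2008), Theorem 4.5.

[18] V. Tchakaloff, Bull. Sci. Math. **81**, 123 (1957); C. Bayer and J. Teichmann, Proc. Amer. Math. Soc. **134**, 3035 (2006).

[19] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. II.

[20] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Sec. 4.3.

[21] C. L. Kane and E. J. Mele, Phys. Rev. Lett. **95**, 226801 (2005).
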